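# Exact non-Abelian spin singlet states of multicomponent Bose gases with two-body contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a two-body contact interaction produces an infinite series of non-Abelian spin singlets as exact ground states of a Bose gas in an artificial magnetic field. The atoms have $m(m+1)/2$ internal states and repel in one of their two scattering channels. For every system size we find a basis of all zero-energy states. The densest one is a unique singlet at filling $\nu=m/2$. The number of quasihole states is governed by the fusion multiplicities of SU(2)$_m$, which are Fibonacci numbers for $m=3$. We prove that compressing the gas costs an energy per flux quantum of at least a constant times $(\nu-m/2)^5$, for excess fillings up to one. With only two components, the incompressible zero modes of contact interactions are Abelian. No numerical input is used.

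---

Quantum Hall liquids with non-Abelian excitations are sought as a platform for protected quantum computation, for which Fibonacci anyons are a universal resource [1]. The standard examples are the Read-Rezayi (RR) series [2] and the non-Abelian spin singlet (NASS) series [3,4]. Both are exact ground states of $(k+1)$-body interactions. Cold atoms in artificial gauge fields, however, interact through a two-body contact (2BC) potential, and it is natural to ask whether this potential is enough.

Graß, Juliá-Díaz, Barberán and Lewenstein [5] addressed the question for two-component bosons by exact diagonalization. They found cusps in the energy at $\nu=2k/3$ and, for up to twelve atoms, sizable overlaps with the NASS state at $\nu=4/3$. Furukawa and Ueda obtained similar evidence [6]. Later studies of larger systems favor an Abelian state at this filling [7,8].

Exact results are scarcer. Reijnders, van Lankvelt, Schoutens and Read [9] found a singlet with Ising-type anyons, the SO(5)$_1$ state, which is a zero mode of a 2BC interaction of spin-1 atoms. It is the closest predecessor of our work. A two-body parent Hamiltonian with Fibonacci anyons is known for fermions in four degenerate Landau levels [10]. Uniform spectral gaps have recently been proved for the Laughlin [11,12] and Moore-Read [13] Hamiltonians, and an extensive compression energy for liquids with ideal filling $(p-1)/(p+1)$ [14]. We know of no corresponding bound for a non-Abelian state of a 2BC interaction.

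In this paper we show that, once more internal states are admitted, the scenario of Ref. [5] has an exact version at every system size. We obtain a series of singlets labeled by an integer $m$, in which $m=2$ is the state of Ref. [9] and $m=3$ carries Fibonacci anyons. The wave functions are squares of Slater determinants, following the parton idea of Jain, Wen and Blok [15,16], with internal states in place of Landau levels. We prove three statements about them: a complete description of the zero modes, Eq. (4); a lower bound on the energy at higher filling, Eq. (6); and a count of the quasihole states, Eq. (15).

We consider $N$ bosons in the lowest Landau level of a sphere with $Q\ge1$ flux quanta [17]. Their internal states form the rank-two symmetric tensor representation of SU($m$). We write internal states as quadratic forms in an auxiliary vector $u=(u_0,\dots,u_{m-1})$, and orbitals as forms of degree $Q$ in a spinor $\zeta\in\mathbb C^2$. With $x=(\zeta,u)$, a wave function $\psi(x_1,\dots,x_N)$ is a symmetric polynomial, homogeneous of degree $Q$ in each $\zeta_i$ and of degree 2 in each $u_i$. Its squared norm is $\int|\psi|^2$, where every $x_i$ is integrated with the uniform probability measure on $|\zeta|=|u|=1$.

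Two bosons at the same point are in a symmetric internal state, which lies in the sum of the representations $[4]$ and $[2,2]$. We let them repel in the first channel only:

$$
H=\sum_{i<j}P_{ij}. \tag{1}
$$

Here $P_{ij}$ projects on zero relative angular momentum and on the channel $[4]$. For $m=2$ this is a spin-1 gas with vanishing scattering length in the total spin 0 channel. For $m=3$ there are six internal states. Let $h_{ij}(x)$ denote $\psi$ restricted to $x_i=x_j=x$, with the other $N-2$ arguments understood. The range of $P_{ij}$ on two particles is irreducible and is spanned by products of two equal coherent states. Schur's lemma therefore gives

$$
\|P_{ij}\psi\|^2=\frac{d_2}{d_1^2}\int|h_{ij}|^2, \tag{2}
$$

with $d_1=(Q+1)\binom{m+1}{2}$ and $d_2=(2Q+1)\binom{m+3}{4}$. Thus $\psi$ is a zero mode exactly when it vanishes at $x_i=x_j$. Replacing the unit coupling in the channel $[4]$ by any positive definite matrix changes neither the zero modes nor, apart from a constant, the energy bound below.

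First, we explain why two components are not enough for an exact construction. A general repulsive 2BC interaction acts on symmetric pair spin states through a matrix $G\ge0$. In a zero mode, the spin state of two coincident atoms lies in $\ker G$. If this kernel contains a product state $v\otimes v$, all states polarized along $v$ have zero energy, at any density. For two components, pair states are binary quadratic forms, and every two-dimensional space of such forms contains a square. The only other possibilities are therefore $\ker G=0$ and $\ker G$ spanned by $v\otimes w+w\otimes v$, with $v,w$ independent. The zero modes are then the multiples of the Abelian Halperin state (221) or, in the basis $v,w$, (220).

We now determine all zero modes of Eq. (1). Put $\zeta=(1,z)$ and, for integers $t\ge0$, define

$$
e_t(x)=z^{\lfloor t/m\rfloor}\,u_{t\bmod m}.
$$

For a set $T=\{t_1>\dots>t_N\}$ let $D_T=\det[e_{t_k}(x_i)]$, and let

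$$
M=m(\lfloor Q/2\rfloor+1),\qquad M'=m(\lceil Q/2\rceil+1).
$$

We call two sets $T\subset[0,M)$ and $T'\subset[0,M')$ of $N$ integers *admissible* if

$$
t_i\le t_i'\le t_i+m\qquad(i=1,\dots,N). \tag{3}
$$

Our first result is that

$$
\{D_TD_{T'}:\ (T,T')\ \text{admissible}\}\ \text{ is a basis of }\ker H. \tag{4}
$$

The proof uses sorted monomials, as in Ref. [18]. Related monomial bases are known for subspaces of symplectic affine modules [19].

We begin with a normal form. For each $r$, the map $(t_1,\dots,t_r)\mapsto e_{t_1}\cdots e_{t_r}$ is a bijection from tuples with

$$
0\le t_1\le\dots\le t_r\le t_1+m
$$

to monomials in $z,u$ of degree $r$ in $u$. This is clear at degree zero in $z$, where all $t_k<m$. The shift $(t_1,\dots,t_r)\mapsto(t_2,\dots,t_r,t_1+m)$ multiplies the monomial by $z$. It is a bijection onto the tuples of the next degree, with inverse $(t_1,\dots,t_r)\mapsto(t_r-m,t_1,\dots,t_{r-1})$. The claim follows by induction.

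For $r=2$, each one-particle monomial is thus $e_te_{t'}$ for a unique interval $[t,t']$ with $0\le t'-t\le m$. Its degree in $z$ is at most $Q$ exactly when $t<M$ and $t'<M'$.

Order the monomials of one particle by the exponent of $z$, and then by those of $u_{m-1},\dots,u_0$, so that $e_t\prec e_{t+1}$. Order many-particle monomials lexicographically, starting with particle 1. Leading monomials then multiply, and the leading monomial of $D_TD_{T'}$ is $\prod_ie_{t_i}(x_i)e_{t_i'}(x_i)$. Each product in Eq. (4) is symmetric, has degree at most $Q$ in every $z_i$, and vanishes at $x_i=x_j$. By the normal form, different admissible pairs have different leading monomials. The products are therefore linearly independent zero modes.

To prove that they span, take $N=2$ first. The symmetric two-particle space has one basis vector for each unordered pair of intervals. Restriction to $x_1=x_2$ maps it onto the span of the products of two one-particle monomials. Hence the number of independent zero modes is the number of pairs minus the number of distinct products.

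A pair of intervals is either admissible, meaning that both endpoints of one exceed the corresponding endpoints of the other, or nested, $t\le s\le s'\le t'$. By the normal form with $r=4$, different nested pairs have different products. The number of independent zero modes is therefore at most the number of admissible pairs. This proves Eq. (4) for $N=2$. It also shows that every two-particle zero mode has an admissible leading monomial.

For general $N$, let $\prod_l\mu_l(x_l)$ be the leading monomial of a zero mode. The coefficient of $\prod_{l\ne i,i+1}\mu_l(x_l)$ is a two-particle zero mode with leading monomial $\mu_i(x_i)\mu_{i+1}(x_{i+1})$. Both endpoints of the intervals therefore decrease strictly from $i$ to $i+1$, and the leading monomial is that of a product in Eq. (4). Subtracting a multiple of this product and repeating proves the claim.

It follows that zero modes exist exactly for $N\le M$. For even $Q$ and $N=M$ there is a single one,

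$$
\Psi_m=\big(\det[e_t(x_i)]_{0\le t<N,\ 1\le i\le N}\big)^2,\qquad Q=\frac{2N}{m}-2. \tag{5}
$$

The determinant fills all states of degree $Q/2$ in $\zeta$ and degree one in $u$. Hence $\Psi_m$ is rotationally invariant and is an SU($m$) singlet, at filling $\nu=m/2$. If every atom is projected on the internal state $\sum_\alpha u_\alpha^2$, it becomes a symmetrized product of $m$ Laughlin functions, which is the RR state [20].

Next we turn to the cost of compression. The absence of zero modes for $N>M$ leaves open that the energy is exponentially small in the system size. Let $E(N)$ be the ground state energy, and put $\delta=(N-M)/Q$. Our second result is that there is a constant $\gamma_m>0$, depending only on $m$, such that for every $Q$

$$
E(N)\ge\gamma_m\,Q\,\delta^5\qquad(0<\delta\le1). \tag{6}
$$

The idea is that, for $N>M$, the coherent states of a single determinant in Eq. (5) are linearly dependent in every configuration. The square of such a linear relation expresses $\psi$ through amplitudes in which two atoms coincide.

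Below, $C$ denotes constants that depend only on $m$. Let $\psi$ be a normalized ground state. We may assume $E=E(N)\le Q$. Set

$$
a=\lfloor Q/2\rfloor+\Big\lfloor\frac{\delta Q}{2m}\Big\rfloor,\qquad b=2a+1-Q\ge0 .
$$

These integers satisfy $a+1\ge Q/2$ and

$$
N-m(a+1)\ge\frac{\delta Q}{2},\qquad \frac{\delta Q}{2m}\le b+1\le3Q. \tag{7}
$$

We write $\langle\eta,\zeta\rangle=\bar\eta\cdot\zeta$ and $[\zeta,\eta]=\zeta^1\eta^2-\zeta^2\eta^1$. For unit spinors, $|\langle\eta,\zeta\rangle|^2+|[\zeta,\eta]|^2=1$, and each term is uniformly distributed on $[0,1]$ when one spinor is integrated over.

We first set aside atoms with crowded surroundings. For a configuration of unit vectors $x_1,\dots,x_N$, define

$$
k_{jl}=\frac{|\langle\zeta_j,\zeta_l\rangle|^{a+1}}{\sqrt Q\,|[\zeta_j,\zeta_l]|},\qquad \Phi_j=\sum_{l\ne j}k_{jl}.
$$

To estimate the mean of $\Phi_j$, let $p_j(\zeta)$ project atom $j$ on the coherent orbital at $\zeta$, regardless of its spin, and let $n(\zeta)=\sum_jp_j(\zeta)$. Then

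$$
H=(2Q+1)\int H(\zeta)\,d\zeta,\qquad H(\zeta)=\sum_{i<j}p_ip_j\Pi_{ij},
$$

where $\Pi$ projects on the channel $[4]$.

With $L_{\alpha\beta}=u_\alpha\partial/\partial u_\beta$, the operator $\Omega=\sum_{\alpha\beta}L_{\alpha\beta}\otimes L_{\beta\alpha}$ equals $4$ on $[4]$ and $-2$ on $[2,2]$. Thus $\Pi=(\Omega+2)/6$ for two bosons in one orbital. For $F_{\alpha\beta}=\sum_ip_iL^{(i)}_{\alpha\beta}$ we have

$$
0\le\sum_{\alpha\beta}F_{\alpha\beta}F_{\alpha\beta}^\dagger=2(m+1)n+2\sum_{i<j}p_ip_j\Omega_{ij}.
$$

This gives $6H(\zeta)\ge n^2-(m+2)n$. Since $\int n\,d\zeta=N/(Q+1)$ and $E\le Q$, we obtain $\int\langle n(\zeta)^2\rangle\,d\zeta\le C$.

The pair density of $|\psi|^2$ at the points $\zeta,\xi$ is

$$
(Q+1)^2\Big\langle n(\zeta)n(\xi)-\sum_jp_j(\zeta)p_j(\xi)\Big\rangle .
$$

By the Cauchy-Schwarz inequality and $n\le n^2$, it is at most $(Q+1)^2\langle n(\zeta)^2+n(\xi)^2\rangle$. Moreover,

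$$
\int k_{jl}\,d\zeta_l\le Q^{-1/2}\int_0^\infty e^{-Qy/4}y^{-1/2}dy=\frac{2\sqrt\pi}{Q}.
$$

Together these give $\int|\psi|^2\sum_j\Phi_j\le CQ$.

Let $J=\{j:\Phi_j\le K\}$, where $K=C_1/\delta$ and $C_1\ge1$ depends only on $m$. For $C_1$ large enough, Markov's inequality shows that on average at most $\delta Q/4$ atoms lie outside $J$. By Eq. (7),

$$
\int|\psi|^2\,\big(|J|-m(a+1)\big)\ge\frac{\delta Q}{4}. \tag{8}
$$

Now fix a configuration in which the atoms are at distinct points of the sphere, as is true almost everywhere. Let $\mathcal R\subset\mathbb C^J$ be the space of vectors $c$ with

$$
\sum_{j\in J}c_j\,q(\zeta_j)\,u_j=0\quad\text{for all forms }q\text{ of degree }a. \tag{9}
$$

Then $\dim\mathcal R\ge|J|-m(a+1)$. For $c\in\mathcal R$, define the $\mathbb C^m$-valued function

$$
s(\zeta)=\sum_{j\in J}\frac{c_ju_j}{[\zeta,\zeta_j]}\left(\frac{\langle\eta,\zeta_j\rangle}{\langle\eta,\zeta\rangle}\right)^{a+1}.
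$$

It does not depend on the auxiliary spinor $\eta$. Indeed, changing $\eta$ changes the coefficient of $c_ju_j$ by a form of degree $a$ in $\zeta_j$, and the sum of these changes vanishes by Eq. (9). Hence $s$ is homogeneous of degree $-a-2$, and its only singularities are simple poles at the $\zeta_j$.

Near $\zeta_j$ we write $\zeta=\zeta_j+z\zeta_j^\perp$, where $\zeta_j^\perp$ is the orthogonal unit spinor with $[\zeta_j^\perp,\zeta_j]=1$. Choosing $\eta=\zeta_j$ gives

$$
s=\frac{c_ju_j}{z}+r_j+O(z),\qquad |r_j|\le\sqrt Q\sum_{l\in J\setminus j}k_{jl}|c_l|.
$$

The symmetric matrix $(k_{jl})$, restricted to $J$ and with zero diagonal, has row sums at most $K$. Its norm on $\ell^4$ is therefore at most $K$, so that

$$
\|r\|_4\le\sqrt Q\,K\,\|c\|_4. \tag{10}
$$

Pick $i\in J$. Let $f(\zeta;v,v)$ be $\psi$ with $x_i$ replaced by $(\zeta,v)$, regarded as a symmetric bilinear form in $v$. Put $\lambda(\zeta)=[\zeta,\zeta_i]\langle\zeta_i,\zeta\rangle^b$. The expression

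$$
f(\zeta;s,s)\,\lambda(\zeta)\,[\zeta,d\zeta]
$$

has degree $Q-2(a+2)+(b+1)+2=0$. It is thus a meromorphic one-form on the sphere, and its residues add up to zero.

In each local coordinate $[\zeta,d\zeta]=-dz$, and we drop this common sign. At $\zeta_i$ we have $\lambda=z$, so the residue is $c_i^2\psi$. At $\zeta_j$, with $j\ne i$, the residue is

$$
c_j^2\,\partial_z\big[\lambda f(\zeta;u_j,u_j)\big]+2c_j\lambda\,f(\zeta_j;u_j,r_j).
$$

Bose symmetry relates these terms to $h=h_{ij}$. At $x=x_j$,

$$
h=f(\zeta_j;u_j,u_j),\quad \partial_zh=2\,\partial_zf(\zeta;u_j,u_j),\quad r_j\cdot\nabla_uh=4f(\zeta_j;u_j,r_j).
$$

We arrive at the identity

$$
c_i^2\,\psi=-\sum_{j\in J\setminus i}\Big[c_j^2\big(h\,\partial_z\lambda+\tfrac12\lambda\,\partial_zh\big)+\tfrac12c_j\lambda\,r_j\cdot\nabla_uh\Big]_{x=x_j}. \tag{11}
$$

Define, again at $x=x_j$,

$$
W_{ij}=|\partial_z\lambda|^2+Q|\lambda|^2,\qquad G_{ij}=|h_{ij}|^2+Q^{-1}|\partial_zh_{ij}|^2+|\nabla_uh_{ij}|^2 .
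$$

The $j$th term in Eq. (11) has modulus at most $C|c_j|\,(|c_j|+|r_j|/\sqrt Q)\,(W_{ij}G_{ij})^{1/2}$. The Cauchy-Schwarz inequality, Hölder's inequality and Eq. (10) then give

$$
\frac{|c_i|^4}{\|c\|_4^4}\,|\psi|^2\le CK^2\sum_{j\ne i}W_{ij}G_{ij} \tag{12}
$$

for every nonzero $c\in\mathcal R$.

We are free to choose a different relation for each $i$. The choice is supplied by Lewis's change of density [21], whose short proof we include. Suppose $\kappa=\dim\mathcal R\ge1$. Among the bases $c^1,\dots,c^\kappa$ of $\mathcal R$ with

$$
\sum_j\rho_j^2=\kappa,\qquad \rho_j=\sum_\alpha|c_j^\alpha|^2,
$$

take one whose determinant, relative to a fixed basis, has maximal modulus. It exists by compactness. Stationarity under changes of basis implies that $\sum_j\rho_j\bar c_j^\alpha c_j^\beta$ is a multiple of $\delta_{\alpha\beta}$. Taking the trace shows that the multiple is one.

For any $i$ with $\rho_i>0$, the vector $c=\sum_\alpha\bar c_i^\alpha c^\alpha$ satisfies

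$$
c_i=\rho_i,\qquad |c_j|^2\le\rho_i\rho_j,\qquad \sum_j\rho_j|c_j|^2=\rho_i .
$$

Therefore $\|c\|_4^4\le\rho_i^2$ and $|c_i|^4/\|c\|_4^4\ge\rho_i^2$. Summing Eq. (12) over $i$ with these choices yields

$$
\big(|J|-m(a+1)\big)\,|\psi|^2\le CK^2\sum_{i\ne j}W_{ij}G_{ij}. \tag{13}
$$

This also holds when $\mathcal R=0$, because the left side is then not positive. The sum on the right may be taken over all pairs of atoms.

It remains to integrate Eq. (13). The factor $G_{ij}$ does not depend on $x_i$. With $y=|\langle\zeta_i,\zeta_j\rangle|^2$, direct differentiation of $\lambda$ gives

$$
W_{ij}\le2y^{b+1}+2b^2(1-y)^2y^{b-1}+Q(1-y)y^b,
$$

where the middle term is absent for $b=0$. By Eq. (7),

$$
\int W_{ij}\,dx_i\le\frac{6}{b+1}+\frac{Q}{(b+1)^2}\le\frac{C}{\delta^2Q}.
$$

A form $g$ of degree $d$ on $\mathbb C^n$ obeys $\int|\nabla g|^2=d(d+n-1)\int|g|^2$ on the unit sphere, as one checks on monomials. For the spinor variable, where $d=2Q$, the radial derivative contributes $d^2|g|^2$, and this leaves $\int|\partial_zh|^2=2Q\int|h|^2$. For the internal variable, $\int|\nabla_uh|^2=4(m+3)\int|h|^2$. Equation (2) now gives $\int G_{ij}\le CQ\|P_{ij}\psi\|^2$. Combining these estimates with Eq. (8), we find

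$$
\frac{\delta Q}{4}\le\frac{CK^2}{\delta^2}\,E\le\frac{C}{\delta^4}\,E, \tag{14}
$$

which proves Eq. (6).

In the thermodynamic limit, the energy per flux quantum thus vanishes for $\nu<m/2$ and is at least $\gamma_m(\nu-m/2)^5$ for $m/2<\nu<m/2+1$. The diagnostic of incompressibility used in Ref. [5] is

$$
\Delta(N)=N\Big[\frac{E(N+1)}{N+1}+\frac{E(N-1)}{N-1}-\frac{2E(N)}{N}\Big].
$$

In our model it vanishes for $2\le N<M$. At $N=M\ge2$ it is at least $\gamma_mQ^{-4}/2$, for every system size.

Finally, we count the quasihole states, which is the criterion for non-Abelian order used for the NASS series in Ref. [4]. Let $Q$ be even and $N=M-\ell$. Our third result is that, for fixed $\ell\ge1$ and $Q\to\infty$,

$$
\dim\ker H=f_m(\ell)\,\frac{M^{2\ell}}{(2\ell)!}+O(M^{2\ell-1}). \tag{15}
$$

Here $f_m(\ell)$ is the number of walks of $2\ell$ steps $\pm1$ that start and end at 0 and stay in $\{0,\dots,m\}$.

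To see this, let $A(y)=|T\cap[0,y)|$ and $B(y)=|T'\cap[0,y)|$. Condition (3) is equivalent to $B(y)\le A(y)\le B(y+m)$ for all $y$. Each of $T,T'$ has $\ell$ holes in $[0,M)$. The height $A-B$ rises by one at a hole of $T'$ and falls by one at a hole of $T$. The first inequality says that the height is never negative. The second is automatic for $y>M-m$, and otherwise reads

$$
A(y)-B(y)+\#\{\text{holes of }T'\text{ in }[y,y+m)\}\le m .
$$

In all but $O(M^{2\ell-1})$ placements, the $2\ell$ holes are more than $m$ apart and more than $m$ from the ends. For these placements the last condition says precisely that the height never exceeds $m$. Choosing the positions of the holes and then the walk gives Eq. (15).

The factor $M^{2\ell}/(2\ell)!$ counts the positions and spins of $2\ell$ quasiholes of charge $1/2$, each with $Q/2+1$ orbitals and $m$ internal states. The remaining factor is the multiplicity with which $2\ell$ doublets of SU(2)$_m$ fuse to the vacuum. Diagonalizing the adjacency matrix of the walk gives

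$$
f_m(\ell)=\frac{2}{m+2}\sum_{r=1}^{m+1}\sin^2\!\Big(\frac{\pi r}{m+2}\Big)\Big(2\cos\frac{\pi r}{m+2}\Big)^{2\ell}.
$$

The degeneracy per quasihole is $2\cos[\pi/(m+2)]$. It is irrational for every $m\ge2$, so it cannot be attributed to a local degree of freedom. For $m=3$ the multiplicities are Fibonacci numbers, as for the NASS state at $\nu=4/3$ [4]. The first members of the series are listed in Table I.

| $m$ | internal states | $\nu$ | $f_m(1),\dots,f_m(4)$ | degeneracy per quasihole |
|---|---|---|---|---|
| 1 | 1 | 1/2 | 1, 1, 1, 1 | $1$ |
| 2 | 3 | 1 | 1, 2, 4, 8 | $\sqrt2$ |
| 3 | 6 | 3/2 | 1, 2, 5, 13 | $(1+\sqrt5)/2$ |
| 4 | 10 | 2 | 1, 2, 5, 14 | $\sqrt3$ |

*Table I. The singlets $\Psi_m$. The first is the Laughlin state and the second is the state of Ref. [9].*

We have shown that two-body contact interactions have an infinite series of non-Abelian spin singlets as exact ground states. We have determined all their quasihole states and proved that compression costs an extensive energy, with an exponent independent of $m$. The non-Abelian members require at least three internal states, so these results do not decide the phase of the two-component gas at $\nu=4/3$. Equation (6) also falls short of a size-independent gap or a jump of the chemical potential, and we have established the non-Abelian character by counting states, not by computing braiding matrices.

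---

[1] C. Nayak, S. H. Simon, A. Stern, M. Freedman, and S. Das Sarma, Rev. Mod. Phys. **80**, 1083 (2008).

[2] N. Read and E. Rezayi, Phys. Rev. B **59**, 8084 (1999).

[3] E. Ardonne and K. Schoutens, Phys. Rev. Lett. **82**, 5096 (1999).

[4] E. Ardonne, N. Read, E. Rezayi, and K. Schoutens, Nucl. Phys. B **607**, 549 (2001).

[5] T. Graß, B. Juliá-Díaz, N. Barberán, and M. Lewenstein, arXiv:1204.5423.

[6] S. Furukawa and M. Ueda, arXiv:1205.2169.

[7] Y.-H. Wu and J. K. Jain, arXiv:1304.7553.

[8] S. D. Geraedts *et al.*, arXiv:1704.01594.

[9] J. W. Reijnders, F. J. M. van Lankvelt, K. Schoutens, and N. Read, Phys. Rev. Lett. **89**, 120401 (2002); arXiv:cond-mat/0306402.

[10] M. Tanhayi Ahari, S. Bandyopadhyay, Z. Nussinov, A. Seidel, and G. Ortiz, SciPost Phys. **15**, 043 (2023).

[11] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026).

[12] M. G. Scheer and E. Khalaf, arXiv:2610.18854.

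[13] A. Seidel and X. Tang, arXiv:2612.41373.

[14] *Microscopic Organization of Fractional Chern and Quantum Hall Fluids: Quantum Geometry, Bulk Compression, and Fractional Defects*, arXiv:2612.12659.

[15] J. K. Jain, Phys. Rev. B **40**, 8079 (1989).

[16] X.-G. Wen, Phys. Rev. Lett. **66**, 802 (1991); B. Blok and X.-G. Wen, Nucl. Phys. B **374**, 615 (1992).

[17] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[18] B. Sturmfels, *Gröbner Bases and Convex Polytopes* (AMS, 1996), Chap. 14.

[19] I. Baranović, M. Primc, and G. Trupčević, Ramanujan J. **45**, 265 (2018).

[20] A. Cappelli, L. S. Georgiev, and I. T. Todorov, Nucl. Phys. B **599**, 499 (2001).

[21] D. R. Lewis, Studia Math. **63**, 207 (1978).
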